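\documentclass[a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nlf}{\mathbf{N}_{\mathrm{lf}}}
\newcommand{\Mlf}{\mathbf{M}_{\mathrm{lf}}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\lf}{\mathrm{l}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
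\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{All Invariant Measures for Infinite Systems\\ of Sticky Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines all invariant probability measures of an infinite system of sticky Brownian motions, for every drift and every non-zero characteristic measure. Neither translation invariance nor any moment or growth condition is assumed. The invariant measures are the mixtures of a one-parameter family of Cox processes, which are Pascal processes when the characteristic measure is uniform. In particular, the stationary states with exponential density that exist for independent Brownian motions with drift are destroyed by every sticky interaction. The proof is based on a local limit theorem, the maximal ergodic theorem and a lower bound on the fluctuations of a front. Additionally, necessary and sufficient conditions for convergence to equilibrium are obtained, and non-trivial reversible measures are shown to exist only for zero drift and uniform characteristic measure.
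\end{abstract}

\tableofcontents

\section{Introduction}

Invariant measures describe the possible long-time behavior of a particle system. A probability measure $\Pi$ on configurations is \emph{invariant} if the system started from $\Pi$ has distribution $\Pi$ at all later times. For independent particles, their classification goes back to Liggett \cite{Lig78}. His result, reproved by Chen, Garban and Shekhar \cite{CGS21}, says that a locally finite point process on $\R$ is invariant for independent Brownian motions with drift $\beta$ if and only if it is a Cox process directed by
\begin{align}
\label{eq:liggett}
(Y+Ze^{2\beta x})\,\dd x
\end{align}
for some random variables $Y,Z\geq0$. The exponential term is the one that matters for competing particle systems \cite{RA05} and extremal processes \cite{BL16}. Criteria for convergence to the homogeneous states were given by Stone \cite{Sto68}.

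Sticky Brownian motions are a basic interacting counterpart of this model. The particles move independently while they are apart, and they spend a positive amount of time together once they meet. They were constructed by Le Jan and Raimond \cite{LR04b} in a special case and by Howitt and Warren \cite{HW09} in general. The interaction is described by a finite measure $\nu$ on $[0,1]$, the characteristic measure. The system is consistent, and can therefore be viewed as independent particles in a common random environment \cite{LR04a}, \cite{SSS14}. For uniform $\nu$ it is exactly solvable \cite{BR20}, \cite{BW23}, and for every $\nu\neq0$ its moderate deviations are described by the KPZ equation \cite{DDP24}.

Building on \cite{FJRW}, Wagner \cite{Wag23} proved that for uniform $\nu$ and zero drift, infinite-dimensional Meixner polynomials intertwine the infinite system with the $n$-particle systems. He deduced that a family of Pascal processes is reversible. For general $\nu$, Schertzer, Sun and Swart \cite[Theorem~2.11]{SSS14} classified those invariant laws of the associated measure-valued process that are translation invariant. Joseph, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS19} obtained a result of the same kind for particles on the lattice.

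These results do not say whether there are other invariant measures, and \eqref{eq:liggett} shows that translation invariance can be a real restriction. Polynomial intertwining and duality relations apply only to measures with finite moments. Accordingly, the classification of Kuoch and Redig \cite{KR16} for the symmetric inclusion process assumes moment bounds. For the stochastic heat equation in weak disorder, the uniqueness theorem of Hurth, Khanin and Navarro Lameda \cite{HKN26} assumes subexponential growth, which excludes profiles like \eqref{eq:liggett} from the start.

In this article, we classify the invariant measures of sticky Brownian motions assuming nothing except local finiteness. For every drift and every $\nu\neq0$, they are the mixtures of a one-parameter family of translation invariant Cox processes. Thus, the Pascal processes of \cite{Wag23} are all the non-trivial extremal invariant measures of the uniform model. Moreover, the exponential term in \eqref{eq:liggett} has no counterpart, however weak the interaction is. We give two applications. First, we characterize the initial configurations from which the system converges to a given equilibrium. Second, we prove that the model of \cite{Wag23} is the only one with a non-trivial reversible measure. For finitely many particles, Brockington and Warren \cite[Section~1]{BW23} had remarked that the uniform case appears to be the only reversible one.

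The proof starts with Liggett's reduction to random measures. We then show that an invariant measure cannot have too much mass in any region. As in \cite{CGS21}, the reason is that such mass would later produce too many particles near the origin. Since our transition probabilities are random and may vanish, we implement this idea by a lower bound in a fixed environment and the maximal ergodic theorem. What remains is mass that travels against the drift, and we show that it would form a stationary front. We rule out such a front by proving that each dyadic range of times contributes a fixed amount of variance to its position. This step adapts the martingale method of Newman and Piza \cite{NP95} from planar first-passage percolation. The Brownian increments of the atoms of the flow take the place of the independent edge weights.

The plan is the following. Section~\ref{sec:model} introduces the model and states the main theorems. Section~\ref{sec:strategy} reduces the classification to a theorem on the measure-valued process and states the three propositions behind it. Section~\ref{sec:proofs} proves these propositions, completes the classification, and then treats convergence and reversibility.

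\section{Sticky Brownian Motions}
\label{sec:model}

We write $\lambda$ for the Lebesgue measure and $p_t$ for the centered Gaussian density of variance $t$. Let $\Mlf$ be the space of locally finite measures on $\R$ with the vague topology, and let $\Nlf\subset\Mlf$ be the set of counting measures. We abbreviate $\mu(f):=\int f\,\dd\mu$ and $\abs\mu:=\mu(\R)$. For a kernel $K$ we put $\mu K:=\int\mu(\dd x)K(x,\cdot)$ and $Kf(x):=\int K(x,\dd y)f(y)$. The non-negative continuous functions with compact support are denoted by $C_c^+$.

\subsection{The Model}

Throughout, we fix a \emph{drift} $\beta\in\R$ and a finite \emph{characteristic measure} $\nu$ on $[0,1]$ with
\begin{align*}
\kappa:=\nu([0,1])>0.
\end{align*}
The numbers $\theta(i:j):=\int q^{i-1}(1-q)^{j-1}\nu(\dd q)$, $i,j\in\N$, satisfy
\begin{align}
\label{eq:consistency}
\theta(i:j)=\theta(i+1:j)+\theta(i:j+1).
\end{align}
They are extended to $i,j\in\N_0$ by \eqref{eq:consistency}, $\theta(0:0)=0$ and $\theta(1:0)-\theta(0:1)=\beta$. A \emph{cluster} of $x\in\R^n$ is a maximal set of indices with equal coordinates. If $f:\R^n\to\R$ is continuous, and linear on each region in which the order of the coordinates is fixed, put
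\begin{align*}
\mathcal Af(x):=\sum_{(I,J)}\theta(\abs I:\abs J)\,\nabla_{\one_I-\one_J}f(x).
\end{align*}
The sum runs over ordered pairs of disjoint, possibly empty, sets whose union is a cluster of $x$, and $\nabla_v$ is the one-sided derivative in direction $v$.

\begin{definition}
\label{def:sticky}
A continuous, square-integrable semimartingale $X=(X_1,\ldots,X_n)$ is a family of \emph{$n$ sticky Brownian motions} if $[X_k,X_l]_t=\int_0^t\one_{\set{X_{k,s}=X_{l,s}}}\dd s$ for all $k,l$, and $f(X_t)-\int_0^t\mathcal Af(X_s)\,\dd s$ is a martingale for every $f$ as above.
\end{definition}

This martingale problem is well-posed and its solutions form a consistent family \cite{HW09}. Each coordinate is a Brownian motion with drift $\beta$, and the coordinates are independent until two of them meet. The choice $\nu=\frac\theta2\lambda|_{[0,1]}$ gives the \emph{uniform} sticky Brownian motions with stickiness $\theta>0$.

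The random environment is described by the \emph{Howitt-Warren flow}. The following properties are taken from \cite[Proposition~2.3 and Theorems~2.5, 2.8, 2.11, 3.7]{SSS14}.

\begin{proposition}[Schertzer, Sun, Swart]
\label{prop:flow}
There are random probability kernels $(K_{s,t})_{s\leq t}$ on $\R$, which are functions of a random environment, with the following properties.
\begin{enumerate}[\normalfont(F1)]
\item For fixed $s\leq t\leq u$ and $x$, almost surely $K_{s,t}K_{t,u}(x,\cdot)=K_{s,u}(x,\cdot)$, and $t\mapsto K_{s,t}(x,\cdot)$ is weakly continuous. Kernels over non-overlapping time intervals are independent. The law of the flow is invariant under shifts of space and time. The transition probability of $n$ sticky Brownian motions is $\E[K_{0,t}(x_1,\cdot)\otimes\cdots\otimes K_{0,t}(x_n,\cdot)]$.
\item There is a Brownian web with drift $\beta$ such that $K_{s,t}(x,\cdot)$ is the conditional law of $\Phi_{s,t}(x)$ given the environment. Here $\Phi_{s,t}(x)$ is the position at time $t$ of the rightmost path of the web started from $x$ at time $s$. In particular, $x\mapsto K_{s,t}(x,\cdot)$ is stochastically non-decreasing and right-continuous.
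\item For every finite measure $\mu$ and $t>0$, the measure $\mu K_{0,t}$ is almost surely purely atomic.
\item Put $\beta_+:=\beta+2\int q^{-1}\nu(\dd q)$. If $\beta_+<\infty$, then $\sup\supp K_{0,t}(0,\cdot)$ is a Brownian motion with drift $\beta_+$. Otherwise, it is infinite for all $t>0$.
\item As $t\to\infty$, $\lambda K_{0,t}$ converges in distribution in $\Mlf$ to a random measure $\Xi$. Its law is invariant and ergodic under translations, and is preserved by applying an independent copy of $K_{0,t}$. Moreover, $\E[\Xi(f)]=\lambda(f)$ and $\Cov[\Xi(f),\Xi(g)]=\lambda(fg)/(2\kappa)$.
\end{enumerate}
\end{proposition}

A change of $\beta$ amounts to a change to a moving frame. The reflection $x\mapsto-x$ replaces $\beta$ by $-\beta$ and $\nu$ by its image under $q\mapsto1-q$.

We also use two standard properties of the Brownian web, see \cite[Section~2]{SSS17}. Let $J$ be a bounded interval and $t>0$.
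\begin{enumerate}[\normalfont(W1)]
\item The expected number of points of $\Phi_{0,t}(\R)$ in $J$ is $\lambda(J)/\sqrt{\pi t}$.
\item Almost surely, $(U_1,U_2)\subset\Phi_{0,t}^{-1}(J)\subset[U_1,U_2]$, where $U_1\leq U_2$ are distributed as the positions at time $t$ of two coalescing Brownian motions with drift $-\beta$ started from the endpoints of $J$.
\end{enumerate}

\subsection{Unlabeled Dynamics and Cox Processes}

Let $\mu=\sum_k\delta_{x_k}\in\Nlf$. By consistency, there is a family $(X_{k,t})$ started from $(x_k)$ whose finite subfamilies are sticky Brownian motions. The configuration $\eta_t:=\sum_k\delta_{X_{k,t}}$ is a Markov process, see \cite{Wag23}, and we write $\E_\mu$ for its expectation. By (F1),
\begin{align}
\label{eq:laplace}
\E_\mu\big[e^{-\eta_t(f)}\big]=\E\Big[\prod_k\big(1-K_{0,t}g(x_k)\big)\Big],\qquad f\in C_c^+,\quad g:=1-e^{-f}.
\end{align}
Suppose that $\eta_0$ has distribution $\Pi$, a probability measure on $\Nlf$. We call $\Pi$ \emph{invariant} if $\eta_t$ has distribution $\Pi$ for all $t\geq0$. We call it \emph{reversible} if $(\eta_0,\eta_t)$ and $(\eta_t,\eta_0)$ have the same distribution for all $t\geq0$.

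A \emph{Cox process directed by} a random measure $\rho$ is a point process $\zeta$ which, given $\rho$, is a Poisson process with intensity measure $\rho$. Equivalently, $\E[e^{-\zeta(f)}]=\E[e^{-\rho(1-e^{-f})}]$ for $f\in C_c^+$. For $c\geq0$, let $\Pi_c$ be the distribution of the Cox process directed by $c\,\Xi$. By (F5), a configuration $\zeta$ with distribution $\Pi_c$ satisfies
\begin{align}
\label{eq:density}
\lim_{R\to\infty}\frac{\zeta([-R,R])}{2R}=c\qquad\text{almost surely.}
\end{align}

\subsection{Main Results}

\begin{theorem}
\label{thm:main}
Let $\beta\in\R$ and $\nu\neq0$. A probability measure $\Pi$ on $\Nlf$ is invariant for sticky Brownian motions if and only if
\begin{align*}
\Pi=\int_{[0,\infty)}\Pi_c\,\gamma(\dd c)
\end{align*}
for a probability measure $\gamma$ on $[0,\infty)$. The measure $\gamma$ is unique.
\end{theorem}

The \emph{Pascal process} with parameters $0\leq p<1$ and $\theta\lambda$ has independent counts in disjoint sets, and the count in $B$ has generating function $z\mapsto\big(\frac{1-p}{1-pz}\big)^{\theta\lambda(B)}$.

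\begin{corollary}
\label{cor:pascal}
For uniform sticky Brownian motions with stickiness $\theta$ and any drift, the invariant probability measures on $\Nlf$ are exactly the mixtures of the distributions of the Pascal processes with parameters $0\leq p<1$ and $\theta\lambda$.
\end{corollary}

\begin{proof}
The Pascal process is invariant for $\beta=0$ by \cite[Corollary~3.7]{Wag23}. Being translation invariant, it is invariant for every $\beta$. Its density is almost surely $c=\theta p/(1-p)$, so its distribution is $\Pi_c$ by Theorem~\ref{thm:main} and \eqref{eq:density}.
\end{proof}

\begin{remark}
Since the drift is arbitrary, Theorem~\ref{thm:main} also covers states that are stationary in a frame moving at any constant speed. In particular, there is no travelling wave with a rightmost particle. Independent Brownian motions have such waves by \eqref{eq:liggett}.
\end{remark}

The next theorem describes the domains of attraction. We say that $\mu\in\Nlf$ is \emph{attracted to} $\Pi_c$ if $\E_\mu[e^{-\eta_t(f)}]\to\int e^{-\zeta(f)}\Pi_c(\dd\zeta)$ as $t\to\infty$ for all $f\in C_c^+$.

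\begin{theorem}
\label{thm:convergence}
Let $\nu\neq0$, $\mu\in\Nlf$ and $c\geq0$.
\begin{enumerate}[\normalfont(i)]
\item Suppose $\beta=0$. Then $\mu$ is attracted to $\Pi_c$ if and only if $\mu([-R,R])/(2R)\to c$ as $R\to\infty$.
\item Suppose $\beta<0$ and $\int_{(-\infty,0]}e^{-\abs{\beta x}/2}\mu(\dd x)<\infty$. Then $\mu$ is attracted to $\Pi_c$ if and only if $\mu([x,x+a\sqrt x])/(a\sqrt x)\to c$ as $x\to\infty$ for every $a>0$.
\end{enumerate}
\end{theorem}

The case $\beta>0$ is the mirror image of (ii). Finally, we determine when the equilibria are reversible.

\begin{theorem}
\label{thm:reversible}
Let $\nu\neq0$. There is a reversible probability measure on $\Nlf$ other than $\Pi_0$ if and only if $\beta=0$ and $\nu$ is a multiple of the Lebesgue measure on $[0,1]$. In that case, every invariant probability measure is reversible.
\end{theorem}

\section{Strategy for the Proof}
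\label{sec:strategy}

We first pass from particles to the measure-valued process $\rho_t=\rho K_{0,t}$, known as the \emph{Howitt-Warren process}. We then state the classification for this process together with its three ingredients.

\subsection{Reduction to Random Measures}

We call a random element $\rho$ of $\Mlf$ \emph{stationary} if $\rho K_{0,1}$ has the same distribution as $\rho$. Here and below, initial measures are taken to be independent of the flow. The word refers to time only. The following lemma follows the argument of \cite{Lig78}.

\begin{lemma}
\label{lem:cox}
\begin{enumerate}[\normalfont(i)]
\item Let $f\in C_c^+$ be supported in a bounded interval $J$, and put $g=1-e^{-f}$. Then, for all $\mu\in\Nlf$,
\begin{align*}
\abs{\E_\mu\big[e^{-\eta_t(f)}\big]-\E\big[e^{-\mu K_{0,t}(g)}\big]}\leq\frac{2\lambda(J)}{\sqrt{\pi t}}.
\end{align*}
\item Every invariant probability measure on $\Nlf$ is the distribution of a Cox process directed by a stationary random measure.
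\end{enumerate}
\end{lemma}

\begin{proof}
For $a_k\in[0,1]$ we have $0\leq e^{-\sum a_k}-\prod(1-a_k)\leq2\sup a_k$. This is trivial if $\sup a_k>1/2$, and follows from $\log(1-a)\geq-a-a^2$ otherwise. By (F2), $\sup_xK_{0,t}g(x)$ is at most the conditional probability that $\Phi_{0,t}(\R)$ meets $J$. Hence (i) follows from \eqref{eq:laplace} and (W1).

Let $\zeta$ have an invariant distribution. The measure $\zeta K_{0,n}$ is almost surely locally finite, since otherwise $\eta_n$ would fail to be so by the Borel-Cantelli lemma. By (i),
\begin{align*}
\E\big[e^{-\zeta K_{0,n}(g)}\big]\to\E\big[e^{\zeta(\log(1-g))}\big],\qquad g\in C_c^+,\ g<1.
\end{align*}
If $g$ is replaced by $\varepsilon g$ and $\varepsilon\to0$, the right-hand side tends to one. Therefore $(\zeta K_{0,n})_n$ is tight in $\Mlf$, and $\zeta$ is distributed as the Cox process directed by any subsequential limit $\rho$. By the displacement theorem for Poisson processes, $\eta_1$ is a Cox process directed by $\rho K_{0,1}$. Comparing Laplace functionals shows that $\rho$ is stationary.
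\end{proof}

\subsection{Main Result for the Howitt-Warren Process}

The following theorem removes the assumption of translation invariance from the classification in \cite[Theorem~2.11]{SSS14}.

\begin{theorem}
\label{thm:measure}
A random element of $\Mlf$ is stationary if and only if it is distributed as $c\,\Xi$ for a random variable $c\in[0,\infty)$ independent of $\Xi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\Pi_c$ is invariant by (F5) and the displacement theorem. The converse follows from Lemma~\ref{lem:cox} and Theorem~\ref{thm:measure}, and uniqueness follows from \eqref{eq:density}.
\end{proof}

The first ingredient of Theorem~\ref{thm:measure} is a local limit theorem. A result of this type was proved for spatially smooth flows by Dunlap and Gu \cite{DG22}. For $\mu\in\Mlf$ put
\begin{align*}
h_t(\mu):=\int p_t(x+\beta t)\,\mu(\dd x),\qquad\Gamma_t(\mu):=\frac1{\sqrt t}\int e^{-(x+\beta t)^2/(4t)}\mu(\dd x).
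\end{align*}
Thus $h_t(\mu)$ is the mean density of $\mu K_{0,t}$ at the origin, and $h_t\leq\Gamma_t$.

\begin{proposition}
\label{prop:llt}
For every bounded interval $J$ there is a function $\varepsilon_J$ with $\varepsilon_J(t)\to0$ as $t\to\infty$ such that, whenever $t\geq1$ and $\Gamma_t(\mu)<\infty$,
\begin{align*}
\E\abs{\mu K_{0,t}(J)-h_t(\mu)\,\lambda K_{0,t}(J)}\leq\varepsilon_J(t)\,\Gamma_t(\mu).
\end{align*}
\end{proposition}

The second ingredient derives growth bounds from stationarity alone. Let $\mu^\lf$ and $\mu^\rr$ denote the restrictions of $\mu$ to $(-\infty,0]$ and $(0,\infty)$, and put $V_\alpha(\mu):=\int e^{-\alpha\abs x}\mu(\dd x)$.

\begin{proposition}
\label{prop:growth}
Let $\rho$ be stationary.
\begin{enumerate}[\normalfont(i)]
\item If $\beta=0$, then $\sup_{t\geq1}\Gamma_t(\rho)<\infty$ almost surely.
\item If $\beta<0$, then $(\Gamma_n(\rho^\rr))_{n\in\N}$ is tight, and there is a constant $\alpha>0$ such that $V_\alpha(\rho)<\infty$ almost surely.
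\end{enumerate}
\end{proposition}

For $\beta=0$, these two propositions suffice. For $\beta<0$, they identify the mass that reaches the origin from the right. Both also hold for independent Brownian motions, so they cannot exclude mass arriving from the left. This is the task of the third ingredient.

\begin{proposition}
\label{prop:front}
Let $\beta\in\R$ and $\alpha>0$. If $\sigma$ is stationary and almost surely $\sigma([0,\infty))<\infty$ and $V_\alpha(\sigma)<\infty$, then $\sigma=0$ almost surely.
\end{proposition}

\section{Proofs}
\label{sec:proofs}

The letter $C$ denotes constants that may change from line to line. They depend only on $\beta$, $\nu$ and on parameters that are fixed in the proof at hand.

\subsection{The Local Limit Theorem and a Lower Bound}

We start with two facts about a pair of particles. The first is a weak form of the quenched invariance principle in \cite{Yu16}.

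\begin{lemma}
\label{lem:two}
\begin{enumerate}[\normalfont(i)]
\item Let $\omega(t)$ be the supremum of $\Var[\mu K_{0,t}(J)]$ over all probability measures $\mu$ and all intervals $J$. Then $\omega(t)\to0$ as $t\to\infty$.
\item Two sticky Brownian motions $X,X'$ started at the same point satisfy $\E[(X_\tau-X'_\tau)^2]=o(\tau)$ as $\tau\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X,X'$ start at zero. Definition~\ref{def:sticky} with $f(x)=\abs{x_1-x_2}$ gives
\begin{align}
\label{eq:two}
\E\abs{X_t-X'_t}=4\kappa\,\E\big[[X,X']_t\big].
\end{align}
The left-hand side is $O(\sqrt t)$. By the martingale central limit theorem, $(X_t-\beta t,X'_t-\beta t)/\sqrt t$ converges to a standard Gaussian vector. Hence
$\Var[K_{0,t}(0,J)]=\P[X_t\in J,X'_t\in J]-\P[X_t\in J]^2$
tends to zero uniformly in $J$. Translation invariance and Jensen's inequality give (i).

By \eqref{eq:two}, $\E\abs{X_\tau-X'_\tau}\leq4\kappa\tau$, and the fourth moment is $O(\tau^2)$. By H\"older's inequality, the second moment is $O(\tau^{4/3})$.
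\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:llt}]
We may assume $\beta=0$ and $\mu=\delta_x$, and we use the time interval $[-t,0]$. Put $W_t:=\lambda K_{-t,0}(J)$ and
\begin{align*}
e_t(x):=\E\abs{K_{-t,0}(x,J)-p_t(x)W_t}.
\end{align*}
The triangle inequality gives $e_t(x)\leq Ct^{-1/2}e^{-x^2/(3t)}$ for $t\geq1$. It therefore suffices to prove $\sqrt t\sup_xe_t(x)\to0$.

Since $\E[\lambda K_{-t,-s}]=\lambda$, the process $(W_t)$ is a non-negative martingale. By (F5), it converges in distribution to $\Xi(J)$, which has the same mean. Hence it is uniformly integrable and converges in $L^1$.

Fix $0<\varepsilon<1/2$, put $s=\varepsilon t$, and assume $s\geq1$. The signed measure $m:=K_{-t,-s}(x,\cdot)-p_t(x)\lambda$ is independent of $K_{-s,0}$. Let $(U_1,U_2)$ be as in (W2) at time $s$, independent of $m$. Each $U_i$ has a continuous distribution, so (F2), (W2) and Jensen's inequality give
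\begin{align*}
\E\abs{K_{-t,0}(x,J)-p_t(x)W_s}=\E\abs{mK_{-s,0}(J)}\leq\E\abs{m((U_1,U_2))}.
\end{align*}
Subtracting and adding the mean of $K_{-t,-s}(x,\cdot)$, we bound the right-hand side by
\begin{align*}
\P[U_1<U_2]\sqrt{\omega(t-s)}+\int\P[U_1<y<U_2]\,\abs{p_{t-s}(y-x)-p_t(x)}\,\dd y.
\end{align*}
We have $\P[U_1<U_2]\leq C/\sqrt s$ and $\P[U_1<y<U_2]=\int_Jp_s(y-z)\,\dd z$. Moreover, $\abs{p_{t-s}(y-x)-p_t(x)}\leq C(\abs y/t+s/t^{3/2})$. Altogether,
\begin{align*}
\sqrt t\sup_xe_t(x)\leq\E\abs{W_t-W_s}+C\sqrt{\omega(t-s)/\varepsilon}+C\sqrt\varepsilon,
\end{align*}
with $C$ independent of $\varepsilon$. Let $t\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The next lemma is a Gaussian lower bound that holds with positive probability. We prove it by steering a part of the mass towards the target.

\begin{lemma}
\label{lem:lower}
There are constants $c_*>0$ and $C_*<\infty$ with the following property. If $t\geq C_*$, $0\leq r\leq c_*t$, $\mu\in\Mlf$ and $m:=\mu([-\beta t-r,-\beta t+r])$, then
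\begin{align*}
\P\Big[\mu K_{0,t}([0,1])\geq\frac m{\sqrt t}\,e^{-C_*(1+r^2/t)}\Big]\geq c_*.
\end{align*}
\end{lemma}

\begin{proof}
Assume $\beta=0$ and $m>0$. Put $k:=\lceil16(1+r^2/t)\rceil$ and $T:=t/(k+1)$. Then $1/T\leq18/C_*+16c_*^2$, so we may assume that $T$ exceeds any given constant. Let $B_i:=[i\sqrt T,(i+1)\sqrt T)$. Since $r/\sqrt T+1\leq(k+1)/4+1\leq k/2$, there is an index $i_0$ with $\abs{i_0}\leq k/2$ and $\mu(B_{i_0})\geq m/(k+1)$. Let $\mu_0$ be the restriction of $\mu$ to $B_{i_0}$.

Put $q:=1/20$. Given a non-zero measure $\mu_l$ on $B_{i_l}$, let $\mu':=\mu_lK_{lT,(l+1)T}/\abs{\mu_l}$. If $\mu'(B_{i_l-\sgn i_l})\geq q$, where $\sgn0=0$, set $i_{l+1}:=i_l-\sgn i_l$. The conditional mean of this mass is at least $\int_1^2p_1>2q$. So the condition fails with conditional probability at most $\omega(T)/q^2$. If it fails, choose $i_{l+1}$ by a fixed rule such that
\begin{align}
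\label{eq:step}
\mu'(B_{i_{l+1}})\geq q\,2^{-\Delta_l},\qquad\Delta_l:=\abs{i_{l+1}-i_l}.
\end{align}
This is possible since $3q<1$. Note that \eqref{eq:step} holds in both cases. Let $\mu_{l+1}$ be the restriction of $\abs{\mu_l}\mu'$ to $B_{i_{l+1}}$.

By \eqref{eq:step} and Markov's inequality, the conditional probability of $\Delta_l=d\geq1$ is at most $2q^{-1}2^d\int_{d-1}^\infty p_1$. Hence the conditional mean of $e^{2\Delta_l}$ is bounded by an absolute constant $C_1$. By the Cauchy-Schwarz inequality, the conditional mean of $e^{\abs{i_{l+1}}}$ is at most
\begin{align*}
\max\big\{e^{\abs{i_l}-1},1\big\}+e^{\abs{i_l}}\sqrt{C_1\omega(T)}/q\leq\tfrac12e^{\abs{i_l}}+1
\end{align*}
for large $T$. Therefore $\E[e^{\abs{i_k}}]\leq2^{-k}e^{k/2}+2\leq3$. By Markov's inequality, with probability at least $1/2$ we have both $\abs{i_k}\leq2$ and $\sum_{l<k}\Delta_l\leq4C_1k$. On this event, $\mu_k$ is supported in $[-3\sqrt T,3\sqrt T]$, and $\abs{\mu_k}\geq me^{-Ck}$ by \eqref{eq:step}.

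On the same event, $h_T(\mu_k)\geq p_1(3)\abs{\mu_k}/\sqrt T$ and $\Gamma_T(\mu_k)\leq\abs{\mu_k}/\sqrt T$. Proposition~\ref{prop:llt} and (F5) show that, for large $T$,
\begin{align*}
\mu_kK_{kT,t}([0,1])\geq\frac{p_1(3)\abs{\mu_k}}{4\sqrt T}
\end{align*}
with conditional probability at least $\frac12\P[\Xi([0,1])>\frac12]$. This number is positive since $\E[\Xi([0,1])]=1$. As $\mu K_{0,t}\geq\mu_kK_{kT,t}$ and $T\leq t$, the lemma follows.
\end{proof}

\subsection{Growth of Stationary Measures}

In this section, $\rho$ is stationary and $\rho_t:=\rho K_{0,t}$ for $t\in\N_0$. The following lemma replaces moment assumptions. It says that $\rho$ is unlikely to predict large values during a positive fraction of any time window around a given time.

\begin{lemma}
\label{lem:maximal}
Let $\Psi:\Mlf\to[0,\infty]$ be measurable with $\Psi(\rho)<\infty$ almost surely, and let $\gamma>0$. Then
\begin{align*}
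\lim_{M\to\infty}\sup_{n\in\N_0}\P\bigg[\exists\,\ell\geq1:\sum_{t\in\N_0,\,\abs{t-n}\leq\ell}\P[\Psi(\rho_t)\geq M\mid\rho]\geq\gamma\ell\bigg]=0.
\end{align*}
\end{lemma}

\begin{proof}
Let $Y:=\sup_{\ell\geq1}\ell^{-1}\sum_{\abs{t-n}\leq\ell}\one_{\set{\Psi(\rho_t)\geq M}}$, so that $Y\leq3$. The maximal ergodic inequality, applied in both directions of time, gives $\P[Y>y]\leq C\,\P[\Psi(\rho)\geq M]/y$. Hence $\E[Y]\to0$ as $M\to\infty$, uniformly in $n$. On the event in the statement, $\E[Y\mid\rho]\geq\gamma$. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}~{\normalfont(i)}]
For $r$ larger than a constant and integers $t\in[r^2,2r^2]$, Lemma~\ref{lem:lower} gives
\begin{align*}
\P\Big[\rho_t([0,1])\geq e^{-2C_*}\frac{\rho([-r,r])}{2r}\,\Big|\,\rho\Big]\geq c_*.
\end{align*}
Apply Lemma~\ref{lem:maximal} with $\Psi(\mu)=\mu([0,1])$, $n=0$, $\ell=2r^2$ and $\gamma=c_*/4$. It shows that $\sup_{r\geq1}\rho([-r,r])/r<\infty$ almost surely. The claim follows from
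\begin{align}
\label{eq:gammazero}
\Gamma_t(\mu)\leq\frac1{\sqrt t}\sum_{k\geq0}e^{-k^2/4}\mu\big([-(k+1)\sqrt t,(k+1)\sqrt t]\big)\leq C\sup_{r\geq1}\frac{\mu([-r,r])}r,
\end{align}
which holds for $\beta=0$ and $t\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}~{\normalfont(ii)}]
Put $b:=-\beta>0$ and $I_j:=((j-1)^2,j^2]$. For $t\geq0$ define
\begin{align*}
S_t(\mu):=\sup_{j\in\N,\ j^2\geq bt/2}\frac{\mu(I_j)}j\exp\Big(-\frac b{32}\frac{(j^2-bt)^2}{j^2}\Big).
\end{align*}

\emph{Step 1: the family $(S_n(\rho))_{n\in\N_0}$ is tight.}
Fix $0<\delta<1/4$ with $12b\delta\leq c_*$ and $36C_*\delta^2\leq1/32$. Let $j^2\geq bn/2$, and let $j\geq j_0$ for a large constant $j_0$. Put $d:=\abs{j^2-bn}\leq j^2$ and $r:=j+\delta d\leq2\delta j^2$. Consider the integers $t$ with $\abs{bt-j^2}\leq r$. There are at least $r/b$ of them. Each satisfies
\begin{align*}
\abs{t-n}\leq\ell:=(1+\delta^{-1})\frac rb,\qquad\frac{j^2}{2b}\leq t\leq\frac{2j^2}b,\qquad I_j\subset[bt-3r,bt+3r].
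\end{align*}
Moreover, $t\geq C_*$, $3r\leq c_*t$, and
\begin{align*}
C_*\frac{(3r)^2}t\leq36bC_*\Big(1+\delta^2\frac{d^2}{j^2}\Big)\leq C+\frac b{32}\frac{d^2}{j^2}.
\end{align*}
Suppose that the $j$-th term of $S_n(\rho)$ exceeds $M$. Then Lemma~\ref{lem:lower} gives $\P[\rho_t([0,1])\geq M/C\mid\rho]\geq c_*$ for all these $t$. By Lemma~\ref{lem:maximal} with $\gamma=c_*/(1+\delta^{-1})$, the probability that this happens for some $j\geq j_0$ tends to zero as $M\to\infty$, uniformly in $n$. The terms with $j<j_0$ are bounded by $\rho((0,j_0^2])$.

\emph{Step 2: the right half-line.}
We claim that for all $\mu\in\Mlf$ and real $t\geq1$,
\begin{align}
\label{eq:gammadrift}
\Gamma_t(\mu^\rr)\leq C\big(S_0(\mu)+S_t(\mu)\big).
\end{align}
If $j^2<bt/2$, then $(x-bt)^2/(4t)\geq b^2t/16$ on $I_j$, while $\mu(I_j)\leq S_0(\mu)je^{b^2t/64}$. These intervals contribute at most $CS_0(\mu)$ in total.

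Now let $j^2\geq bt/2$ and $d=\abs{j^2-bt}$. Then $\mu(I_j)\leq S_t(\mu)je^{d^2/(16t)}$. On $I_j$ we have $(x-bt)^2\geq d^2/2-4j^2\geq d^2/2-4bt-4d$. The contribution of $I_j$ is thus at most $CS_t(\mu)jt^{-1/2}e^{-d^2/(32t)}$. With $z_j:=|j-\sqrt{bt}|$, we have $d^2/t\geq bz_j^2$ and $jt^{-1/2}\leq\sqrt b+z_j$. Summing over $j$ proves \eqref{eq:gammadrift}.

By Step 1, $(\Gamma_n(\rho^\rr))_n$ is tight. Since $\rho(I_j)\leq S_0(\rho)je^{bj^2/32}$, we also obtain
\begin{align}
\label{eq:psi}
\Psi(\rho):=\int_{(0,\infty)}e^{-bx}\rho(\dd x)<\infty\qquad\text{almost surely.}
\end{align}

\emph{Step 3: the left half-line if $\beta_+>0$.}
For a probability measure $m$ and $0<u<1$, let $Q_u(m):=\max\set{y:m([y,\infty))\geq u}$. By Markov's inequality, $Q_u(K_{0,1}(0,\cdot))$ has Gaussian tails. As $u\downarrow0$, it increases to $\sup\supp K_{0,1}(0,\cdot)$. By (F4), we can fix $u$ such that its mean $v$ is positive.

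Let $R$ be large, and put $y_0:=-R$ and $y_{k+1}:=Q_u(K_{k,k+1}(y_k,\cdot))$. This is a random walk whose steps have mean $v$. Let $\mu$ be the restriction of $\rho$ to $[-R,0]$. By the monotonicity in (F2) and induction,
\begin{align*}
\mu K_{0,t}([y_t,\infty))\geq u^t\abs\mu,\qquad t\in\N_0.
\end{align*}
Fix $L>0$ with $e^{-L^2/2}\leq u/2$. The conditional mean of $\mu K_{0,t}((Lt,\infty))$ given $\rho$ is at most $(u/2)^t\abs\mu$. Let $t\in[2R/v,4R/v]$ be an integer. By the law of large numbers and Markov's inequality, with conditional probability at least $1/2$ we have $y_t>0$ and $\mu K_{0,t}((0,Lt])\geq u^t\abs\mu/2$. On this event, the functional in \eqref{eq:psi} satisfies
\begin{align*}
\Psi(\rho_t)\geq\tfrac12\big(ue^{-bL}\big)^t\abs\mu\geq e^{-C_2R}\rho([-R,0])
\end{align*}
for a constant $C_2$. Lemma~\ref{lem:maximal} with $n=0$, $\ell=4R/v$ and $\gamma=1/8$ gives $\sup_{R\geq0}e^{-C_2R}\rho([-R,0])<\infty$ almost surely. So $\alpha=\max\set{b,C_2+1}$ works.

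\emph{Step 4: the left half-line if $\beta_+\leq0$.}
We take $\alpha=1$. For every $\alpha>0$ there is a constant $C$ with
\begin{align}
\label{eq:Vgrowth}
\E[V_\alpha(\mu K_{0,1})]\leq CV_\alpha(\mu),\qquad\mu\in\Mlf.
\end{align}
Thus $V_1(\rho)<\infty$ implies $V_1(\rho_1)<\infty$ almost surely. The two events have the same probability, so they coincide almost surely. If their complement had positive probability, conditioning on it would produce a stationary random measure with $V_1=\infty$ almost surely. It therefore suffices to show that $\P[V_1(\rho)<\infty]>0$ for every stationary $\rho$.

Let $J_n:=[-n^{1/4},n^{1/4}]$. By (F4), the event $K_{0,n}(0,[-n^{1/4},\infty))=0$ has probability at least $2/5$ for large $n$. On this event, $\rho_n$ and $\rho^\rr K_{0,n}$ agree on $J_n$ by monotonicity. Given $\rho$, the mean of $\rho^\rr K_{0,n}$ has density at most $C\Gamma_n(\rho^\rr)$ on $J_n$. By Step 2 and Markov's inequality, there is $M$ such that
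\begin{align*}
\P\Big[\int_{J_n}e^{-\abs x}\rho_n(\dd x)\leq M\Big]\geq\frac14
\end{align*}
for all large $n$. Since $\rho_n$ is distributed as $\rho$, letting $n\to\infty$ gives $\P[V_1(\rho)\leq M]\geq1/4$.
\end{proof}

\subsection{Absence of Stationary Fronts}

Fix $A\geq2$ and put $\varphi(z):=1-e^{-z}$. As a bounded substitute for the position of the front, we use
\begin{align*}
F(\mu):=\int_{-A}^A\varphi\big(\mu([a,\infty))\big)\,\dd a,\qquad F_s(\mu):=\E[F(\mu K_{0,s})].
\end{align*}
The random function $G_s(y):=K_{0,s}(y,[0,\infty))$ is non-decreasing with values in $[0,1]$. Translation invariance, used for each $a$ separately, gives
\begin{align}
\label{eq:Fs}
F_s(\mu)=\E\int_{-A}^A\varphi\Big(\int G_s(y-a)\,\mu(\dd y)\Big)\dd a.
\end{align}
For a finite measure $\mu$, define
\begin{align*}
w_s(\mu,y):=\mu(\set y)\,\E\Big[e^{-\int G_s(z+A+1)\mu(\dd z)}\big(G_s(y+A-1)-G_s(y-A+1)\big)\Big]\geq0.
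\end{align*}
As the next proof shows, this is a lower bound for the derivative of $F_s(\mu)$ with respect to the position of the atom at $y$.

\begin{lemma}
\label{lem:variance}
Let $\mu$ be finite and purely atomic, and let $s>0$. Then
\begin{align*}
\liminf_{\tau\downarrow0}\frac1\tau\Var\big[F_{s-\tau}(\mu K_{0,\tau})\big]\geq\sum_yw_s(\mu,y)^2.
\end{align*}
\end{lemma}

\begin{proof}
Write $\mu=\sum_im_i\delta_{y_i}$ with distinct $y_i$, and fix a finite $k$ not exceeding the number of atoms. For $\xi\in\R^k$ put
\begin{align*}
\mu^\xi:=\sum_{i\leq k}m_i\delta_{y_i+\xi_i}+\sum_{i>k}m_i\delta_{y_i},\qquad\Theta(\xi):=F_{s-\tau}(\mu^\xi).
\end{align*}
For $G=G_{s-\tau}$ and $h>0$ we have
\begin{align}
\label{eq:shift}
\int_{-A}^A\big(G(z+h-a)-G(z-a)\big)\dd a=\int_z^{z+h}\big(G(u+A)-G(u-A)\big)\dd u\leq h.
\end{align}
By \eqref{eq:Fs} and \eqref{eq:shift}, $F_{s-\tau}$ is $1$-Lipschitz for the transport distance with cost $\abs{x-y}$ between measures of equal mass. In particular, $\Theta$ is Lipschitz. It is also non-decreasing in each variable.

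For $\xi\in(-1,1)^k$, the argument of $\varphi$ in the formula \eqref{eq:Fs} for $\Theta(\xi)$ is at most $\int G(z+A+1)\mu(\dd z)$. Since $\varphi'(z)=e^{-z}$, the identity in \eqref{eq:shift} gives $\partial_i\Theta\geq w_{s-\tau}(\mu,y_i)$ almost everywhere on $(-1,1)^k$. Let $\xi_1,\ldots,\xi_k$ be independent centered Gaussian variables of variance $\tau$. Bessel's inequality and Gaussian integration by parts yield
\begin{align}
\label{eq:bessel}
\Var[\Theta(\xi)]\geq\tau\sum_{i\leq k}\E[\partial_i\Theta(\xi)]^2\geq\tau\,\P\big[\xi\in(-1,1)^k\big]^2\sum_{i\leq k}w_{s-\tau}(\mu,y_i)^2.
\end{align}
For fixed $z$, almost surely $K_{0,s}(z,\set0)=0$, so $G_{s-\tau}(z)\to G_s(z)$ by (F1). Hence $w_{s-\tau}(\mu,y_i)\to w_s(\mu,y_i)$.

It remains to couple $\mu K_{0,\tau}$ with $\mu^\xi$. Given the environment, sample $X_i$ from $K_{0,\tau}(y_i,\cdot)$, independently for $i\leq k$. Sticky Brownian motions are independent until they meet. So we can construct $\xi$ such that $X_i=y_i+\beta\tau+\xi_i$ for all $i\leq k$ with probability tending to one as $\tau\to0$. Since the fourth moments of $X_i-y_i$ and $\xi_i$ are $O(\tau^2)$, the $L^2$-norm of $X_i-y_i-\xi_i$ is $o(\sqrt\tau)$. By Lemma~\ref{lem:two}~(ii) and Jensen's inequality, the same is true of $\int\abs{z-X_i}K_{0,\tau}(y_i,\dd z)$. For $i>k$, the $L^2$-norm of $\int\abs{z-y_i}K_{0,\tau}(y_i,\dd z)$ is at most $\sqrt\tau+\abs\beta\tau$. The Lipschitz property now gives
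\begin{align*}
\big\|F_{s-\tau}(\mu K_{0,\tau})-\Theta(\xi)\big\|_{L^2}\leq\sqrt\tau\Big(\sum_{i>k}m_i+o(1)\Big).
\end{align*}
Combine this with \eqref{eq:bessel} and the triangle inequality for standard deviations. Let $\tau\to0$, and then let $k$ increase to the number of atoms.
\end{proof}

We apply the lemma over a time interval of length $n$. We show that the relevant mass sits on $O(n)$ atoms. The variance then grows at rate at least of order $1/n$, which contradicts stationarity.

\begin{proof}[Proof of Proposition~\ref{prop:front}]
Suppose $\P[\sigma\neq0]>0$. Choose first $\varepsilon,p>0$, then $A\geq2$, and then $M$, such that
\begin{align}
\label{eq:choice}
\begin{gathered}
\P[\sigma([-A+1,\infty))\geq5\varepsilon]\geq8p,\\
\P[\sigma([A-1,\infty))>\varepsilon]\leq p,\qquad\P[\sigma([-A-1,\infty))>M]\leq p.
\end{gathered}
\end{align}
Put $\sigma_t:=\sigma K_{0,t}$. Let $\mathcal F_t$ be generated by $\sigma$ and the flow on $[0,t]$.

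\emph{Step 1: an upper bound from stationarity.}
By Jensen's inequality and stationarity, $\E[F_n(\sigma)^2]$ is non-increasing in $n\in\N$. Therefore
\begin{align}
\label{eq:cauchy}
\E\big[(F_n(\sigma_n)-F_{2n}(\sigma))^2\big]=\E[F_n(\sigma)^2]-\E[F_{2n}(\sigma)^2]\to0.
\end{align}
We pass to a finite initial measure, suppressing its dependence on $n$. Let $\mu$ be the restriction of $\sigma$ to $[-Ln,Ln]$ if $V_\alpha(\sigma)\leq e^n$, and let $\mu:=0$ otherwise. Then $\abs\mu\leq e^{(\alpha L+1)n}$. Put $\mu_t:=\mu K_{0,t}$. If the constant $L$ is large enough, then
\begin{align}
\label{eq:truncation}
(\sigma_{2n}-\mu_{2n})([-A,\infty))\to0\qquad\text{in probability.}
\end{align}
Indeed, $\P[V_\alpha(\sigma)>e^n]\to0$ and $\sigma((Ln,\infty))\to0$. On $\set{V_\alpha(\sigma)\leq e^n}$, an exponential moment bound shows that the conditional mean of the contribution from $(-\infty,-Ln)$ is at most
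\begin{align*}
e^{2\alpha A+4n(\alpha\abs\beta+\alpha^2)}\int_{(-\infty,-Ln)}e^{2\alpha x}\sigma(\dd x)\leq e^{2\alpha A+4n(\alpha\abs\beta+\alpha^2)-\alpha Ln+n}.
\end{align*}

Consider the martingale $N_t:=\E[F(\mu_{2n})\mid\mathcal F_t]=F_{2n-t}(\mu_t)$. By \eqref{eq:truncation}, $F(\sigma_{2n})-F(\mu_{2n})\to0$ in $L^2$. Hence \eqref{eq:cauchy} implies $\E[(N_n-N_0)^2]\to0$. The function $t\mapsto\E[(N_t-N_0)^2]$ is non-decreasing, so its value at $n$ is at least the integral of its almost everywhere derivative. Its increment over $[t,t+\tau]$ is the expected conditional variance of $F_{2n-t-\tau}(\mu_tK_{t,t+\tau})$ given $\mathcal F_t$. By (F3), Lemma~\ref{lem:variance} and Fatou's lemma,
\begin{align}
\label{eq:upper}
\int_0^n\E\Big[\sum_yw_{2n-t}(\mu_t,y)^2\Big]\dd t\leq\E[(N_n-N_0)^2]\to0.
\end{align}

\emph{Step 2: the relevant mass passes through $O(n)$ atoms.}
Put $Y:=\mu_{2n}([-A+1,\infty))$. By \eqref{eq:choice} and \eqref{eq:truncation}, $\P[Y\geq4\varepsilon]\geq7p$ for large $n$. For $t=k+s$ with $k\in\set{0,\ldots,n-1}$ and $0<s<1$, define
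\begin{align*}
H_t&:=\set{y\in[-L'n,L'n]:\lambda K_{k,t}(\set y)\geq\delta},\\
Y_t&:=\int_{H_t}K_{t,2n}(y,[-A+1,\infty))\,\mu_t(\dd y).
\end{align*}
The set $H_t$ is $\mathcal F_t$-measurable, and $\E[\#H_t]\leq2L'n/\delta$. We claim that there are constants $\delta,L'>0$ and a set $D\subset(0,1)$ with $\lambda(D)\geq1/2$ such that, for all large $n$,
\begin{align}
\label{eq:claim}
\frac1n\sum_{k=0}^{n-1}\P[Y_{k+s}\geq2\varepsilon]\geq3p,\qquad s\in D.
\end{align}

By translation invariance,
\begin{align*}
q(s,\delta):=\E\int\one_{\set{\lambda K_{0,s}(\set y)<\delta}}K_{0,s}(x,\dd y)
\end{align*}
does not depend on $x$. Averaging over $x\in[0,1]$ gives $q(s,\delta)\leq\E[m(\set{y:m(\set y)<\delta})]$ with $m:=\lambda|_{[0,1]}K_{0,s}$. By (F3), $q(s,\delta)\to0$ as $\delta\to0$ for each $s$. Fix $\delta$ so small that
\begin{align*}
D:=\big\{s\in(0,1):2q(s,\delta)^{1/8}\leq e^{-(\alpha L+2)}\big\}
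\end{align*}
has measure at least $1/2$. Fix $L'$ so large that, for all $n$, a Brownian motion with drift $\beta$ started in $[-Ln,Ln]$ leaves $[-L'n,L'n]$ before time $n$ with probability at most $e^{-(\alpha L+2)n}$.

Let $s\in D$. Given $\sigma$ and the environment, consider the Markov chain $X$ at the times $0,s,1,1+s,\ldots,n-1+s,2n$ with initial measure $\mu$ and transition kernels given by the flow. Its law $\mathbf Q$ is a random measure of total mass $\abs\mu$. Let $B$ be the event that $X_{k+s}\notin H_{k+s}$ for more than $n/8$ values of $k$. Normalize $\mathbf Q$ and average over the environment. Then $X$ is a sampled Brownian motion with drift $\beta$. Given the flow and the chain up to time $k$, the event $\lambda K_{k,k+s}(\set{X_{k+s}})<\delta$ has probability $q(s,\delta)$, so these $n$ events are independent. A union bound gives
\begin{align}
\label{eq:bad}
\E[\mathbf Q(B)]\leq e^{(\alpha L+1)n}\big(2^nq(s,\delta)^{n/8}+e^{-(\alpha L+2)n}\big)\leq2e^{-n}.
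\end{align}
Since $Y-Y_t=\mathbf Q(X_{2n}\geq-A+1,\ X_t\notin H_t)$, we have
\begin{align*}
\frac1n\sum_{k=0}^{n-1}(Y-Y_{k+s})\leq\frac Y8+\mathbf Q(B).
\end{align*}
If $Y\geq4\varepsilon$ and $\mathbf Q(B)\leq\varepsilon/2$, the right-hand side is at most $Y/4$. Then $Y_{k+s}\geq Y/2\geq2\varepsilon$ for at least half of the indices $k$. By \eqref{eq:bad}, this happens with probability at least $6p$ for large $n$, which proves \eqref{eq:claim}.

\emph{Step 3: a lower bound.}
Let $t=k+s$ and $G(y):=K_{t,2n}(y,[0,\infty))$. This function is independent of $\mathcal F_t$ and distributed as $G_{2n-t}$. Thus
\begin{align*}
a_t:=\E\Big[\sum_{y\in H_t}w_{2n-t}(\mu_t,y)\Big]=\E\big[e^{-Z_1}(Z_2-Z_3)\big],
\end{align*}
where $Z_1:=\int G(y+A+1)\mu_t(\dd y)$ and
\begin{align*}
Z_2:=\int_{H_t}G(y+A-1)\,\mu_t(\dd y)\ \geq\ Z_3:=\int_{H_t}G(y-A+1)\,\mu_t(\dd y).
\end{align*}
We use translation invariance of $K_{t,2n}$ for each of the three variables separately. It shows that $Z_2$ is distributed as $Y_t$. Since $\mu_{2n}\leq\sigma_{2n}$, it also shows that $Z_1$ and $Z_3$ are stochastically dominated by $\sigma([-A-1,\infty))$ and $\sigma([A-1,\infty))$, respectively. Restricting the expectation to $\set{Z_1\leq M,\ Z_2\geq2\varepsilon,\ Z_3\leq\varepsilon}$ and using \eqref{eq:choice}, we get
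\begin{align*}
a_t\geq\varepsilon e^{-M}\big(\P[Y_t\geq2\varepsilon]-2p\big).
\end{align*}
By \eqref{eq:claim}, $\frac1n\sum_ka_{k+s}\geq\varepsilon e^{-M}p$ for $s\in D$. Two applications of the Cauchy-Schwarz inequality give
\begin{align*}
\int_0^n\E\Big[\sum_yw_{2n-t}(\mu_t,y)^2\Big]\dd t\geq\frac\delta{2L'n}\int_D\sum_{k=0}^{n-1}a_{k+s}^2\,\dd s\geq\frac\delta{4L'}\big(\varepsilon e^{-M}p\big)^2
\end{align*}
for all large $n$. This contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Classification of Stationary Measures}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
By (F5) and linearity, $c\,\Xi$ is stationary. Conversely, let $\rho$ be stationary. By reflection, we may assume $\beta\leq0$.

By (F2), the kernel $K_{0,1}$ is determined by its values at rational starting points, so it is a random element of a standard Borel space. Kolmogorov's theorem provides a two-sided stationary sequence $(\rho_n,K_{n,n+1})_{n\in\Z}$ such that $\rho_n$ is distributed as $\rho$ and $\rho_{n+1}=\rho_nK_{n,n+1}$. The kernels $(K_{m,m+1})_{m\geq n}$ are independent copies of $K_{0,1}$, independent of $(\rho_m,K_{m-1,m})_{m\leq n}$. We define $K_{m,n}$ by composition.

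\emph{Step 1: no mass arrives from the left if $\beta=-b<0$.}
We show that $\rho^\lf_{-n}K_{-n,0}\to0$ almost surely on bounded sets. Take $\alpha$ from Proposition~\ref{prop:growth} and put $g_n:=\log(1+V_\alpha(\rho_n))$. By \eqref{eq:Vgrowth}, the positive part of $g_{n+1}-g_n$ is integrable. By the ergodic theorem, $(g_0-g_{-n})/n$ converges almost surely in $[-\infty,\infty)$. By stationarity, it converges to zero in probability. Hence
\begin{align}
\label{eq:tempered}
g_{-n}/n\to0\qquad\text{almost surely.}
\end{align}

Let $R_n:=(\rho^\rr_nK_{n,n+1})^\lf+(\rho^\lf_nK_{n,n+1})^\rr$ be the mass that changes sides in one step. The signed measure $\rho^\lf_{n+1}-\rho^\lf_nK_{n,n+1}$ is the difference of the two summands. Therefore, for $n<m$,
\begin{align}
\label{eq:telescope}
-R_nK_{n+1,m}\leq\rho^\lf_{n+1}K_{n+1,m}-\rho^\lf_nK_{n,m}\leq R_nK_{n+1,m}.
\end{align}
Put $f(x):=e^{bx}$. The Gaussian tails of one step give $\E[R_n(f)\mid\rho_n]\leq CV_\alpha(\rho_n)$. Since $\E[K_{0,t}f]=e^{-b^2t/2}f$,
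\begin{align*}
\E[R_nK_{n+1,m}(f)\mid\rho_n]\leq Ce^{-b^2(m-n)/2}V_\alpha(\rho_n).
\end{align*}
By Markov's inequality and the Borel-Cantelli lemma, $R_nK_{n+1,m}(f)\leq e^{-b^2(m-n)/4}V_\alpha(\rho_n)$ for all sufficiently negative $n$. Together with \eqref{eq:tempered}, this gives
\begin{align}
\label{eq:summable}
\sum_{n<m}R_nK_{n+1,m}(f)<\infty\qquad\text{almost surely, for all }m\in\Z.
\end{align}
By \eqref{eq:telescope} and \eqref{eq:summable}, the limit $\sigma_m:=\lim_{k\to-\infty}\rho^\lf_kK_{k,m}$ exists in total variation on bounded sets. It satisfies $0\leq\sigma_m\leq\rho_m$, and $\sigma_m((0,\infty))$ is bounded by the sum in \eqref{eq:summable}. The variation of $\sigma_m-\rho^\lf_kK_{k,m}$ is at most $\sum_{n<k}R_nK_{n+1,m}$. Applying $K_{m,m+1}$ and using \eqref{eq:summable} for $m+1$ shows that $\sigma_mK_{m,m+1}=\sigma_{m+1}$.

The $\sigma_m$ are identically distributed, and $\sigma_0$ is independent of $K_{0,1}$. So $\sigma_0$ satisfies the assumptions of Proposition~\ref{prop:front}, and $\sigma_0=0$ almost surely.

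\emph{Step 2: conclusion.}
Let $\mu_n:=\rho_{-n}$ if $\beta=0$, and $\mu_n:=\rho^\rr_{-n}$ if $\beta<0$. In both cases, $\rho_0(J)-\mu_nK_{-n,0}(J)\to0$ almost surely for every bounded interval $J$. By Proposition~\ref{prop:growth}, $(\Gamma_n(\mu_n))_n$ is tight. Applying Proposition~\ref{prop:llt} conditionally on $\mu_n$, we obtain
\begin{align*}
\rho_0(J)-h_n(\mu_n)\,\lambda K_{-n,0}(J)\to0\qquad\text{in probability.}
\end{align*}
The variables $h_n(\mu_n)$ are tight, and $h_n(\mu_n)$ is independent of $K_{-n,0}$. By (F5), along a subsequence $(h_n(\mu_n),\lambda K_{-n,0})$ converges in distribution to an independent pair $(c,\Xi)$. Since $\Xi$ has no fixed atoms, the masses that $\rho_0$ and $c\,\Xi$ give to finitely many bounded intervals have the same joint distribution. Hence $\rho_0$ is distributed as $c\,\Xi$.
\end{proof}

\subsection{Domains of Attraction}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
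By Lemma~\ref{lem:cox}~(i) and the continuity theorem for Laplace transforms, $\mu$ is attracted to $\Pi_c$ if and only if
\begin{align}
\label{eq:attracted}
\mu K_{0,t}(g)\to c\,\Xi(g)\qquad\text{in distribution for all }g\in C_c^+.
\end{align}
By Lemma~\ref{lem:lower} with $r=\sqrt t$, \eqref{eq:attracted} implies
\begin{align}
\label{eq:bounded}
\mu\big([-\beta t-\sqrt t,-\beta t+\sqrt t]\big)=O(\sqrt t).
\end{align}
The density conditions in the theorem imply \eqref{eq:bounded} as well, so we may assume it.

Then $\Gamma_t(\mu)$ is bounded for $t\geq1$. For $\beta=0$, this follows from \eqref{eq:gammazero}. For $\beta=-b<0$, \eqref{eq:bounded} gives $\mu(I_j)=O(j)$, so $\Gamma_t(\mu^\rr)$ is bounded by \eqref{eq:gammadrift}. Moreover, $\Gamma_t(\mu^\lf)\leq\int e^{-b\abs x/2}\mu^\lf(\dd x)<\infty$.

By Proposition~\ref{prop:llt} and approximation by step functions, $\mu K_{0,t}(g)-h_t(\mu)\lambda K_{0,t}(g)\to0$ in $L^1$ for $g\in C_c^+$. In view of (F5), \eqref{eq:attracted} is therefore equivalent to $h_t(\mu)\to c$. For $\beta=0$, Karamata's Tauberian theorem \cite[Section~XIII.5]{Fel71}, applied to the image of $\mu$ under $x\mapsto x^2$, shows that this is equivalent to $\mu([-R,R])/(2R)\to c$. This proves (i).

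For (ii), define $\tilde\mu_t(B):=t^{-1/2}\mu(bt+\sqrt t\,B)$. The density condition is equivalent to the vague convergence $\tilde\mu_t\to c\lambda$. We have $h_t(\mu)=\tilde\mu_t(p_1)$, and $\int e^{-x^2/4}\tilde\mu_t(\dd x)=\Gamma_t(\mu)$ is bounded. So vague convergence implies $h_t(\mu)\to c$.

Conversely, assume $h_t(\mu)\to c$. The family $(\tilde\mu_t)$ is vaguely relatively compact. Let $\tilde\mu$ be a limit point as $t\to\infty$. For $z\in\R$ and $t':=t+z\sqrt t/b$ we have $h_{t'}(\mu)=\int p_{t'/t}(x-z)\tilde\mu_t(\dd x)$. Passing to the limit gives $\int p_1(x-z)\tilde\mu(\dd x)=c$, that is, $\int e^{zx}p_1(x)\tilde\mu(\dd x)=ce^{z^2/2}$ for all $z$. By uniqueness of Laplace transforms, $\tilde\mu=c\lambda$.
\end{proof}

\subsection{Reversible Measures}

We show that reversibility forces a cycle condition, as in Kolmogorov's criterion. A cluster can be split into three given parts in two different orders, and the products of the splitting rates must agree.

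\begin{proof}[Proof of Theorem~\ref{thm:reversible}]
If $\beta=0$ and $\nu$ is uniform, the Pascal processes are reversible by \cite[Corollary~3.7]{Wag23}. By Corollary~\ref{cor:pascal}, so are all invariant measures.

Conversely, let $\Pi\neq\Pi_0$ be reversible. By Theorem~\ref{thm:main}, it is a mixture of the $\Pi_c$. The density $c$ in \eqref{eq:density} is conserved, so conditioning on it preserves reversibility. We may thus assume that $c$ lies in a compact subset of $(0,\infty)$. Let $P_t$ be the semigroup of Brownian motion with drift $\beta$. For $f,g\in C_c^+$, (F5) gives
\begin{align*}
\E[\eta_0(f)\eta_t(g)]=\E[\eta_0(f)\eta_0(P_tg)]=\E[c^2]\lambda(f)\lambda(g)+\E\Big[c+\frac{c^2}{2\kappa}\Big]\lambda(fP_tg).
\end{align*}
This is symmetric in $f$ and $g$, so $\beta=0$.

\emph{Step 1: ordered particles.}
Fix $n\geq3$. The ordered positions $Y_1\geq\cdots\geq Y_n$ of $n$ sticky Brownian motions are semimartingales with $\dd[Y_a,Y_{a'}]=\one_{\set{Y_a=Y_{a'}}}\dd t$, see \cite[Section~3.1]{BW23}. By Definition~\ref{def:sticky}, $Y_a$ has a drift $d_a(Y)$ that depends only on which coordinates are equal, and vanishes if all are distinct. Suppose $y_a=y_{a+1}$, and that the cluster of $a$ has $k$ indices at most $a$ and $l$ indices larger than $a$. In the direction $\one_I-\one_J$ within this cluster, the gap $y_a-y_{a+1}$ opens at speed two if $\abs I=k$, and stays closed otherwise. Hence
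\begin{align}
\label{eq:rate}
d_a(y)-d_{a+1}(y)=r(k,l):=2\binom{k+l}k\theta(k:l).
\end{align}
For $\psi\in C_c^\infty((0,1)^n)$ put
\begin{align*}
D_a\psi:=\sum_{a'}\one_{\set{y_a=y_{a'}}}\partial_{a'}\psi,\qquad\mathcal L\psi:=\sum_a\Big(\frac12D_a(\partial_a\psi)+d_a\partial_a\psi\Big).
\end{align*}

\emph{Step 2: localization.}
Let $\chi:\R\to[0,1]$ be smooth, equal to zero near $[0,1]$ and equal to one outside $(-1,2)$. For $\eta=\sum_k\delta_{x_k}$, define
\begin{align*}
\hat\psi(\eta):=\sum_{\abs I=n}\psi(y_I)\prod_{k\notin I}\chi(x_k),
\end{align*}
where $y_I$ is the decreasing rearrangement of $(x_k)_{k\in I}$. A term can be non-zero only if $I$ is the set of all particles in $(0,1)$. Let $E_n$ be the event $\eta((0,1))=n$. On $E_n$, write $y(\eta)$ for the ordered positions of these particles and $\chi_1(\eta)$ for the product over the others. Then $\hat\psi=\one_{E_n}\psi(y)\chi_1$.

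Apply It\^o's formula to each term, for the first $N$ particles. No cross variation between the two factors appears, since the derivatives of $\chi$ vanish on $[0,1]$. The drift of $\hat\psi$ is therefore
\begin{align*}
\mathcal G\hat\psi:=\one_{E_n}\big(\mathcal L\psi(y)\,\chi_1+\psi(y)\,\chi_2\big),
\end{align*}
where $\chi_2$ does not depend on $\psi$ and $\abs{\chi_2(\eta)}\leq C\eta((-1,2))^2$. This bound is $\Pi$-integrable. Letting $N\to\infty$, dominated convergence gives
\begin{align*}
\E\big[\hat\psi'(\eta_0)\big(\hat\psi(\eta_t)-\hat\psi(\eta_0)\big)\big]=\int_0^t\E\big[\hat\psi'(\eta_0)\,\mathcal G\hat\psi(\eta_s)\big]\dd s
\end{align*}
for any second test function $\psi'$.

As $s\to0$, the expected number of particles that start outside $(-2,3)$ and are in $(-1,2)$ at time $s$ tends to zero. The finitely many other particles move continuously. So $\hat\psi'(\eta_s)-\hat\psi'(\eta_0)\to0$ in probability. The function $\hat\psi'$ is bounded, and the variables $\mathcal G\hat\psi(\eta_s)$ are integrable and identically distributed. Hence the integrand converges to $\int\hat\psi'\,\mathcal G\hat\psi\,\dd\Pi$. By reversibility, this limit is symmetric in $\psi$ and $\psi'$. The terms containing $\chi_2$ cancel, and we obtain
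\begin{align}
\label{eq:symmetric}
\int(\psi'\mathcal L\psi-\psi\mathcal L\psi')\,\dd m=0,\qquad m(B):=\int_{E_n}\one_B(y)\,\chi_1^2\,\dd\Pi.
\end{align}
Here $m$ is a finite measure on $\W:=\set{y\in(0,1)^n:y_1\geq\cdots\geq y_n}$. It is non-zero, since with positive probability the Cox process has $n$ points in $(0,1)$ and no others in $(-1,2)$.

Choose $\psi'$ in \eqref{eq:symmetric} equal to $1$, and then equal to $y_a$, near the support of $\psi$. This gives $\int\mathcal L\psi\,\dd m=0$ and $\int y_a\mathcal L\psi\,\dd m=\int d_a\psi\,\dd m$. Since $\mathcal L(y_a\psi)=y_a\mathcal L\psi+d_a\psi+D_a\psi$, it follows that
\begin{align}
\label{eq:balance}
\int(D_a\psi+2d_a\psi)\,\dd m=0,\qquad a=1,\ldots,n.
\end{align}

\emph{Step 3: the measure $m$.}
For $P\subset\set{1,\ldots,n-1}$, let $\W_P$ be the set of $y\in\W$ with $y_a=y_{a+1}$ exactly for $a\in P$. Let $\lambda_P$ be the Lebesgue measure on $\W_P$ in the positions of the clusters. For $a\in P$, write $r_{P,a}$ for the value of \eqref{eq:rate} on $\W_P$. We show by induction on $\abs P$ that there are constants $u_P\geq0$ with
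\begin{align}
\label{eq:strata}
m|_{\W_P}=u_P\lambda_P,\qquad u_{P\setminus\set a}=r_{P,a}\,u_P\quad\text{for all }a\in P.
\end{align}
For $P=\emptyset$, \eqref{eq:balance} says that $m$ has vanishing gradient on the connected open set $\W_\emptyset$.

Let $P\neq\emptyset$ and $a\in P$. Take $\psi$ supported in $\set{y:y_e>y_{e+1}\text{ for }e\notin P}$, so that only the sets $\W_{P'}$ with $P'\subset P$ contribute. Subtract \eqref{eq:balance} for $a+1$ from \eqref{eq:balance} for $a$. On $\W_{P'}$, the operator $D_a$ is the derivative with respect to the position of the cluster of $a$. Thus $D_a-D_{a+1}$ vanishes there if $a\in P'$, and $\W_P$ contributes $2r_{P,a}\int_{\W_P}\psi\,\dd m$.

For $P'\subsetneq P$, use the induction hypothesis and integrate the derivatives. The contribution of $\W_{P'}$ is then a linear combination, with constant coefficients, of $\lambda_{P'}(\psi)$ and the boundary terms $\lambda_{P'\cup\set e}(\psi)$, $e\in P\setminus P'$. The term $\lambda_P(\psi)$ arises only from $P'=P\setminus\set a$, where
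\begin{align*}
\int(D_a-D_{a+1})\psi\,\dd\lambda_{P\setminus\set a}=-2\lambda_P(\psi).
\end{align*}
We have thus written zero as the integral of an arbitrary $\psi$ against a signed measure. This measure vanishes, and its restriction to $\W_P$ gives
\begin{align*}
r_{P,a}\,m|_{\W_P}=u_{P\setminus\set a}\,\lambda_P.
\end{align*}
Since $\nu\neq0$, we have $\sum_{k=1}^{j-1}\theta(k:j-k)>0$ for every $j\geq2$. So $r_{P,a}>0$ for at least one $a\in P$, and \eqref{eq:strata} follows. The same fact shows that $u_\emptyset=0$ would imply $m=0$. Hence $u_\emptyset>0$, and then \eqref{eq:strata} gives $u_P>0$ for all $P$.

\emph{Step 4: the cycle condition.}
Let $i\geq1$, $n=i+2$ and $P=\set{1,\ldots,i+1}$. Removing $i$ and $i+1$ from $P$ in the two possible orders, \eqref{eq:strata} gives $r(i+1,1)\,r(i,1)=r(i,2)\,r(1,1)$. The binomial coefficients cancel. By \eqref{eq:consistency} and $\theta(1:1)=\kappa$,
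\begin{align*}
\theta(i+1:1)\,\theta(i:1)=\kappa\,\theta(i:2)=\kappa\big(\theta(i:1)-\theta(i+1:1)\big).
\end{align*}
By induction, $\int q^{i-1}\nu(\dd q)=\theta(i:1)=\kappa/i$ for all $i\in\N$. These are the moments of $\kappa\lambda|_{[0,1]}$, so $\nu=\kappa\lambda|_{[0,1]}$.
\end{proof}

\begin{thebibliography}{FJRW21}

\bibitem[BL16]{BL16}
M.~Biskup and O.~Louidor, \emph{Extreme local extrema of two-dimensional discrete Gaussian free field}, Comm. Math. Phys. \textbf{345} (2016).

\bibitem[BR20]{BR20}
G.~Barraquand and M.~Rychnovsky, \emph{Large deviations for sticky Brownian motions}, Electron. J. Probab. \textbf{25} (2020), arXiv:1905.10280.

\bibitem[BW23]{BW23}
D.~Brockington and J.~Warren, \emph{The Bethe ansatz for sticky Brownian motions}, Stochastic Process. Appl. \textbf{162} (2023), arXiv:2104.06482.

\bibitem[CGS21]{CGS21}
X.~Chen, C.~Garban, and A.~Shekhar, \emph{A new proof of Liggett's theorem for non-interacting Brownian motions}, Electron. Commun. Probab. \textbf{26} (2021), arXiv:2012.03914.

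\bibitem[DDP24]{DDP24}
S.~Das, H.~Drillick, and S.~Parekh, \emph{KPZ equation limit of sticky Brownian motion}, J. Funct. Anal. \textbf{287} (2024), arXiv:2304.14279.

\bibitem[DG22]{DG22}
A.~Dunlap and Y.~Gu, \emph{A quenched local limit theorem for stochastic flows}, J. Funct. Anal. \textbf{282} (2022), arXiv:2105.07907.

\bibitem[Fel71]{Fel71}
W.~Feller, \emph{An introduction to probability theory and its applications, Vol.~II}, second ed., Wiley, 1971.

\bibitem[FJRW21]{FJRW}
S.~Floreani, S.~Jansen, F.~Redig, and S.~Wagner, \emph{Intertwining and duality for consistent Markov processes}, arXiv:2112.11885.

\bibitem[HKN26]{HKN26}
T.~Hurth, K.~Khanin, and B.~Navarro Lameda, \emph{On global solutions to the semidiscrete stochastic heat equation}, arXiv:2605.23222.

\bibitem[HW09]{HW09}
C.~Howitt and J.~Warren, \emph{Consistent families of Brownian motions and stochastic flows of kernels}, Ann. Probab. \textbf{37} (2009), 1237--1272.

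\bibitem[JRS19]{JRS19}
M.~Joseph, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen, \emph{Independent particles in a dynamical random environment}, Probability and Analysis in Interacting Physical Systems, Springer, 2019, arXiv:1110.1889.

\bibitem[KR16]{KR16}
K.~Kuoch and F.~Redig, \emph{Ergodic theory of the symmetric inclusion process}, Stochastic Process. Appl. \textbf{126} (2016), arXiv:1508.04338.

\bibitem[Lig78]{Lig78}
T.~M. Liggett, \emph{Random invariant measures for Markov chains, and independent particle systems}, Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 297--313.

\bibitem[LR04a]{LR04a}
Y.~Le Jan and O.~Raimond, \emph{Flows, coalescence and noise}, Ann. Probab. \textbf{32} (2004), 1247--1315.

\bibitem[LR04b]{LR04b}
Y.~Le Jan and O.~Raimond, \emph{Sticky flows on the circle and their noises}, Probab. Theory Related Fields \textbf{129} (2004), 63--82.

\bibitem[NP95]{NP95}
C.~M. Newman and M.~S.~T. Piza, \emph{Divergence of shape fluctuations in two dimensions}, Ann. Probab. \textbf{23} (1995), 977--1005.

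\bibitem[RA05]{RA05}
A.~Ruzmaikina and M.~Aizenman, \emph{Characterization of invariant measures at the leading edge for competing particle systems}, Ann. Probab. \textbf{33} (2005), 82--113.

\bibitem[SSS14]{SSS14}
E.~Schertzer, R.~Sun, and J.~M. Swart, \emph{Stochastic flows in the Brownian web and net}, Mem. Amer. Math. Soc. \textbf{227} (2014), no.~1065, arXiv:1011.3895.

\bibitem[SSS17]{SSS17}
E.~Schertzer, R.~Sun, and J.~M. Swart, \emph{The Brownian web, the Brownian net, and their universality}, Advances in Disordered Systems, Random Processes and Some Applications, Cambridge University Press, 2017, arXiv:1506.00724.

\bibitem[Sto68]{Sto68}
C.~Stone, \emph{On a theorem by Dobrushin}, Ann. Math. Statist. \textbf{39} (1968), 1391--1401.

\bibitem[Wag23]{Wag23}
S.~Wagner, \emph{Orthogonal intertwiners for infinite particle systems in the continuum}, arXiv preprint, May 2023.

\bibitem[Yu16]{Yu16}
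J.~Yu, \emph{Edwards-Wilkinson fluctuations in the Howitt-Warren flows}, Stochastic Process. Appl. \textbf{126} (2016), arXiv:1412.3911.

\end{thebibliography}

\end{document}
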